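\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{}[thm]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\bw}{bw}
\newcommand{\del}{\backslash}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\bF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}
\title{Intertwines of large branch-width need not have large uniform minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_1$ and $N_2$ be matroids such that neither can be obtained from the other by adding coloops, taking principal extensions, and taking minors. We prove that $N_1$ and $N_2$ have intertwines of arbitrarily large branch-width, all omitting a fixed uniform minor. This applies, for example, to $M(K_5)$ and $M(K_{3,3})$. For suitable pairs, the intertwines can be arbitrarily highly connected, or can omit both $U_{2,5}$ and $U_{3,5}$. We also show that, over every infinite field, the excluded minors for representability with no $U_{3,7}$-minor have unbounded branch-width.
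\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in matroid theory is to decide which finiteness theorems for graph minors remain true for matroids. One of the oldest instances concerns intertwines. A matroid is an \emph{intertwine} of $N_1$ and $N_2$ if it has both an $N_1$-minor and an $N_2$-minor, but none of its proper minors does. Every excluded minor for the union of two minor-closed classes is an intertwine of excluded minors for the two classes. By the Graph Minors Theorem \cite{RS}, two graphs have only finitely many intertwines, and Brylawski \cite{Bry} asked whether the same is true of matroids.

It is not. The first counterexamples are due to Vertigan (see \cite{Bonin,Geelen}). Geelen \cite{Geelen} gave counterexamples that are spikes. The most general construction is that of Bonin \cite{Bonin}, which produces infinitely many intertwines whenever neither matroid can be obtained from the other by free extensions, free coextensions, and minors. By contrast, the analogous problem for two connectivities has a positive answer \cite{CW,HvZ}.

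Geelen \cite{Geelen} proposed studying how much of the theory of graph minors survives in classes that exclude a uniform matroid. His spikes show that the number of intertwines can be infinite in such a class. But spikes have branch-width three. Bonin's intertwines, on the other hand, are highly connected, but they have large uniform minors. This leaves the following form of the intertwining problem, which we state in our own words.

\begin{quote}
\emph{Given matroids $N_1$ and $N_2$ and a uniform matroid $U$, is there a bound on the branch-width of the intertwines of $N_1$ and $N_2$ that have no $U$-minor?}
\end{quote}

We show that the answer is no, even for very familiar pairs of matroids.

\begin{thm}\label{one}
Let $N_1$ and $N_2$ be $3$-connected binary matroids, each with at least four elements, such that neither is isomorphic to a minor of the other. Then there is a uniform matroid $U$ such that, for every $k$, some intertwine of $N_1$ and $N_2$ has branch-width at least $k$ and has no $U$-minor.
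\end{thm}

Theorem~\ref{one} is a special case of a result for arbitrary matroids, whose hypothesis resembles Bonin's but allows principal extensions. When $N_1$ and $N_2$ are representable over a common infinite field, so are our intertwines. Thus $M(K_5)$ and $M(K_{3,3})$ give a counterexample within the real-representable matroids.

One might try to rescue a positive answer by asking only for a bound on connectivity, or by taking $U$ to be small. Neither works. We find a pair with arbitrarily highly connected intertwines that omit a fixed uniform minor. We also find a pair with intertwines of unbounded branch-width that omit both $U_{2,5}$ and $U_{3,5}$. The next step would be to omit $U_{2,4}$, and there finiteness follows from the well-quasi-ordering theorem announced by Geelen, Gerards, and Whittle \cite{GGW}.

The constructions rest on fragility. Following \cite{MWvZ}, a matroid is \emph{$N$-fragile} if no element can be both deleted and contracted while keeping an $N$-minor. We build matroids that are close to being $N_1$-fragile and $N_2$-fragile, with opposite requirements: the elements that must be contracted to keep $N_1$ must be deleted to keep $N_2$, and vice versa. This opposition already drives the constructions of Vertigan and Bonin. What is new is that it can be imposed on a prescribed matroid with only a bounded change to the rank function.

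The same opposition gives a result on representability. Over a finite field, only finitely many excluded minors have a given branch-width \cite{GW}, so Rota's Conjecture is equivalent to the assertion that the excluded minors have bounded branch-width. Over an infinite field, every representable matroid is a minor of an excluded minor \cite{MNW}. We show that, for these fields, the branch-width of the excluded minors remains unbounded when $U_{3,7}$ is excluded.

\section{Preliminaries and statements of the results}

We follow Oxley \cite{Oxley} for terminology and for standard facts. The connectivity function of a matroid $M$ with ground set $E$ is $\lambda_M(S)=r(S)+r(E-S)-r(M)$. Thus $M$ is \emph{$k$-connected} if $\lambda_M(S)\ge\min\{|S|,|E-S|,k-1\}$ for all $S\subseteq E$. If $M$ is $k$-connected and $|E|\ge 2(k-1)$, then each single-element deletion and contraction of $M$ is $(k-1)$-connected \cite[Section~8.2]{Oxley}. We write $\bw(M)$ for the branch-width of $M$. Removing an element does not increase the branch-width, and decreases it by at most one.

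\subsection*{Minors and intervals}

A pair $(K,L)$ of disjoint subsets of $E$ is \emph{reduced} in $M$ if $K$ is independent and $L$ is coindependent. Every minor of $M$ has the form $M/K\del L$ for some reduced pair. The \emph{interval} of $(K,L)$ is $\{S:K\subseteq S\subseteq E-L\}$. The pair is reduced exactly when its interval contains a basis. The next lemma is immediate from the definitions.

\begin{lemma}\label{interval}
Let $(K,L)$ be reduced in $M$. The bases of $M/K\del L$ are the sets $S-K$, where $S$ is a basis of $M$ in the interval of $(K,L)$. In particular, if a matroid $M'$ on $E$ has the same bases as $M$ in this interval, then $M'/K\del L=M/K\del L$.
\end{lemma}

\subsection*{Principal extensions}

Let $F\subseteq E(M)$. The \emph{principal extension} $M+_Fe$ adds $e$ freely to the closure of $F$. Thus, for $I\subseteq E(M)$, the set $I\cup e$ is independent if and only if $I\cup f$ is independent in $M$ for some $f\in F-I$. It follows that
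\begin{equation}\label{iterate}
M+_{F\cup g}e=\bigl((M+_Fe')+_{\{e',g\}}e\bigr)\del e'.
\end{equation}

Let $\cP(N)$ be the class of matroids that can be obtained from $N$, up to isomorphism, by repeatedly adding coloops, taking principal extensions, and taking minors. These operations preserve representability over any infinite field. Hence, for example, $F_7\notin\cP(F_7^-)$ and $F_7^-\notin\cP(F_7)$.

Let $P$ be a matroid, and let $(A_y:y\in Y)$ be a family of subsets of $E(P)$, where $Y$ is disjoint from $E(P)$. Add each $y\in Y$ in turn freely to the closure of $A_y$, and then delete $E(P)$. The result is the matroid \emph{induced} from $P$ by the family, and it belongs to $\cP(P)$. A set $S\subseteq Y$ is independent in it if and only if $(A_y:y\in S)$ has distinct representatives that form an independent set of $P$. Transversal matroids are those induced from free matroids. Therefore
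\begin{equation}\label{transversal}
\cP(N\oplus T)=\cP(N)\quad\text{for every transversal matroid $T$.}
\end{equation}

\subsection*{Bicircular matroids}

Graphs may have loops and parallel edges. The \emph{bicircular matroid} $B(G)$ is the transversal matroid on $E(G)$ in which a set of edges is independent if its members have distinct representatives among their ends. If $e$ is not a loop, then $B(G)/e=B(G/e)$. Every minor of a bicircular matroid is the direct sum of a bicircular matroid and a rank-zero matroid; see \cite{Zas}.

\begin{lemma}\label{bicirc}
\leavevmode
\begin{itemize}
\item[(i)] If $B$ is a rank-$s$ minor of a bicircular or binary matroid, then $E(B)$ is the union of at most $2^s$ sets of rank at most two.
\item[(ii)] The branch-width of $B(K_n)$ tends to infinity with $n$.
\end{itemize}
\end{lemma}

\begin{proof}
A connected graph whose bicircular matroid has rank $s\ge1$ has at most $s+1$ vertices. The edges with all their ends in a given pair of vertices form a set of rank at most two. Summing over components, a rank-$s$ bicircular matroid is covered by at most $\binom{s+1}{2}\le 2^s$ sets of rank at most two. Loops can be added to any of these sets, and the binary case is clear, so (i) holds.

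The same count shows that a rank-$s$ subset of $B(K_n)$ has at most $\binom{s+1}{2}$ elements. Every branch-decomposition displays a partition in which each side has at least a third of the elements. Each side then has rank at least $(n-1)/\sqrt3-1$. So the width is at least $2(n-1)/\sqrt3-2-n$, and (ii) holds.
\end{proof}

\subsection*{Rigid matroids}

A \emph{valuation} of a matroid is a real function $\omega$ on its bases with the following property. For all bases $S_1,S_2$ and all $x\in S_1-S_2$, there is an element $y\in S_2-S_1$ such that $S_1\triangle\{x,y\}$ and $S_2\triangle\{x,y\}$ are bases and
\[
\omega(S_1)+\omega(S_2)\le\omega(S_1\triangle\{x,y\})+\omega(S_2\triangle\{x,y\}).
\]
A matroid is \emph{rigid} if each of its valuations has the form $\omega(S)=\alpha+\sum_{x\in S}w_x$ for some real numbers $\alpha$ and $w_x$. We use a theorem of Dress and Wenzel.

\begin{thm}[\cite{DW}]\label{dw}
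Binary matroids are rigid, as are finite projective geometries of rank at least three.
\end{thm}

Inducing a matroid across a weighted bipartite graph gives a valuation, in which each basis receives the largest weight of a matching that joins it to a basis of the original matroid \cite[Section~5.2]{Murota}. We need only the following case.

\begin{lemma}\label{val}
Let $Q=P+_{\{f,g\}}e$. For a basis $S$ of $Q$, let $\omega(S)=1$ if $e\in S$ and $(S-e)\cup f$ is a basis of $P$, and let $\omega(S)=0$ otherwise. Then $\omega$ is a valuation of $Q$.
\end{lemma}

\subsection*{The results}

Our principal result is the following.

\begin{thm}\label{mainA}
Let $N_1$ and $N_2$ be matroids such that $N_1\notin\cP(N_2)$ and $N_2\notin\cP(N_1)$. Then there is a uniform matroid $U$ such that, for every $k$, some intertwine $M$ of $N_1$ and $N_2$ has the following properties:
\begin{itemize}
\item[(i)] $\bw(M)\ge k$;
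\item[(ii)] $M$ has no $U$-minor; and
\item[(iii)] $M$ is representable over every infinite field over which both $N_1$ and $N_2$ are representable.
\end{itemize}
\end{thm}

The next two theorems strengthen (i) and (ii), respectively, for particular pairs.

\begin{thm}\label{mainB}
There is a uniform matroid $U$ such that, for every $k$, some intertwine of $\PG(2,3)$ and $\PG(2,4)$ is $k$-connected and has no $U$-minor.
\end{thm}

\begin{thm}\label{mainC}
There are matroids $N_1$ and $N_2$ such that, for every graph $G$, some intertwine of $N_1$ and $N_2$ has an $M(G)$-minor but has no minor isomorphic to $U_{2,5}$ or $U_{3,5}$.
\end{thm}

The last theorem concerns representability.

\begin{thm}\label{mainD}
Let $\bF$ be an infinite field. For every $k$, some excluded minor for the class of $\bF$-representable matroids has branch-width at least $k$ and has no $U_{3,7}$-minor.
\end{thm}

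In Section~\ref{sechosts}, we construct an intertwine whose rank function is close to that of a prescribed matroid, which we call a ``host''. In Section~\ref{secrigid}, we show that principal extensions create no $3$-connected rigid minors. These two results yield Theorems~\ref{one}, \ref{mainA} and~\ref{mainB} in Section~\ref{secproofs}. Theorems~\ref{mainC} and~\ref{mainD} are proved in Sections~\ref{secrelax} and~\ref{secexcl}.

\section{Hosts}\label{sechosts}

A matroid $M$ is \emph{$t$-close} to a matroid $B$ if $|E(M)\triangle E(B)|\le t$ and $|r_M(S)-r_B(S)|\le t$ for all $S\subseteq E(M)\cap E(B)$.

\begin{lemma}\label{close}
For every positive integer $t$, there is a uniform matroid $U$ such that the following hold whenever $M$ is $t$-close to $B$.
\begin{itemize}
\item[(i)] $\bw(M)\ge\bw(B)-4t$.
\item[(ii)] If $B$ is bicircular or binary, then $M$ has no $U$-minor.
\end{itemize}
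\end{lemma}

\begin{proof}
Let $E_0=E(M)\cap E(B)$. The connectivity functions of $M|E_0$ and $B|E_0$ differ by at most $3t$, and $\bw(B|E_0)\ge\bw(B)-t$. This gives (i).

For (ii), suppose that $M_0=M/K\del L$ is isomorphic to $U_{4t+3,b}$. Let $Y=E(M_0)\cap E_0$ and $B_0=(B/(K\cap E_0))|Y$. For each $S\subseteq Y$, the numbers $r_M(S\cup K)$ and $r_B(S\cup(K\cap E_0))$ differ by at most $2t$. Hence $|r_{M_0}(S)-r_{B_0}(S)|\le4t$. In particular, $r(B_0)\le8t+3$. By Lemma~\ref{bicirc}(i), the set $Y$ is covered by at most $2^{8t+3}$ sets of rank at most two in $B_0$. Each has rank at most $4t+2$ in $M_0$, and so has at most $4t+2$ elements. Thus $b\le t+(4t+2)2^{8t+3}$, and (ii) follows.
\end{proof}

For the rest of this section, let $N_1$ and $N_2$ be matroids with disjoint ground sets $X_1$ and $X_2$ and with ranks $r_1$ and $r_2$. Let $m=|X_1|+|X_2|$. A \emph{host} for $(N_1,N_2)$ is a matroid $B$ whose ground set is disjoint from $X_1\cup X_2$ and has a partition into spanning sets $C$ and $D$ with
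\[
|C|=r(B)+r_2\qquad\text{and}\qquad|D|=r(B)+r_1.
\]

Fix such a host. Let $P=B'\oplus N_1'\oplus N_2'$ be a disjoint copy of $B\oplus N_1\oplus N_2$, where a prime denotes the copy of an element or set. Let $M$ be the matroid on $C\cup D\cup X_1\cup X_2$ induced from $P$ by the family
\[
A_y=\begin{cases}
\{y'\}\cup X_2' & \text{if $y\in C$,}\\
\{y'\}\cup X_1' & \text{if $y\in D$,}\\
\{y'\}\cup X_2'\cup E(B') & \text{if $y\in X_1$,}\\
\{y'\}\cup X_1'\cup E(B') & \text{if $y\in X_2$.}
\end{cases}
\]
The construction is symmetric under interchanging $(N_1,C)$ with $(N_2,D)$. Let $r=r(P)=r(B)+r_1+r_2$.

\begin{lemma}\label{both}
The matroid $M$ has rank $r$. Moreover, $(M/C)|X_1=N_1$ and $(M/D)|X_2=N_2$.
\end{lemma}

\begin{proof}
Choose a basis of $B$ contained in $C$, and represent each of its elements by its copy. Represent the other $r_2$ elements of $C$ by a basis of $N_2'$. This shows that $C$ is independent in $M$. Every independent set of representatives for $C$ is a basis of $B'\oplus N_2'$, since it lies in that matroid and has the right size. So, in an independent set of representatives for $C\cup S$ with $S\subseteq X_1$, each $x\in S$ is represented by $x'$. Hence $C\cup S$ is independent in $M$ if and only if $S$ is independent in $N_1$. Thus $(M/C)|X_1=N_1$, and $r(M)\ge|C|+r_1=r$. Clearly $r(M)\le r$, and the rest follows by symmetry.
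\end{proof}

The next lemma says that all but boundedly many elements must be removed in this way if $N_1$ is to be kept.

\begin{lemma}\label{forget}
Let $(K,L)$ be reduced in $M$. If $|K\cap D|\ge r_1$ or $|L\cap C|\ge|X_1|$, then $M/K\del L\in\cP(N_2\oplus B)$.
\end{lemma}

\begin{proof}
Construct $\widetilde M$ in the same way as $M$, but with $N_1$ replaced by the uniform matroid of rank $r_1$ on $X_1$. Then $\widetilde M$ has rank $r$ by Lemma~\ref{both}, and $\widetilde M\in\cP(N_2\oplus B)$ by \eqref{transversal}.

\begin{claim}\label{swap}
Let $S$ be an $r$-element set with $|S\cap(D\cup X_2)|\ge r_1$. Then $S$ is a basis of $M$ if and only if it is a basis of $\widetilde M$.
\end{claim}

\begin{subproof}
Suppose that $S$ is a basis of one of the two matroids, and choose independent representatives for it. Exactly $r_1$ of these lie in $X_1'$, and they represent elements of $X_1\cup D\cup X_2$. Suppose that one of them represents an element $x\in X_1$. Then some $y\in S\cap(D\cup X_2)$ has its representative in $E(B')\cup X_2'$. Since $E(B')\cup X_2'\subseteq A_x$ and $X_1'\subseteq A_y$, we can interchange the representatives of $x$ and $y$.

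By repeating this, we may assume that each representative in $X_1'$ represents an element of $D\cup X_2$. These representatives can now be replaced by any $r_1$ distinct elements of $X_1'$. Choosing a basis of $N_1'$ shows that $S$ is a basis of both matroids.
\end{subproof}

Let $S$ be an $r$-element set in the interval of $(K,L)$. If $|K\cap D|\ge r_1$, then $|S\cap D|\ge r_1$. If $|L\cap C|\ge|X_1|$, then $|S\cap(C\cup X_1)|\le|C|=r-r_1$. In both cases \ref{swap} applies to $S$. By Lemma~\ref{interval}, we have $M/K\del L=\widetilde M/K\del L$.
\end{proof}

\begin{lemma}\label{conn}
Let $j$ be a positive integer. If $B$ is $(j+2m+1)$-connected and $r(B)\ge j+2m$, then $M$ is $j$-connected.
\end{lemma}

\begin{proof}
As $|E(B)|\ge2(j+2m)$, every set of at most $j+2m$ elements of $B$ is independent and coindependent. Let $(S,T)$ be a partition of $E(M)$. If each of $S$ and $T$ contains at least $j+m$ elements of $B$, then
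\[
\lambda_M(S)\ge\lambda_B(S\cap E(B))-r_1-r_2\ge j.
\]

So we may assume that $|S\cap E(B)|<j+m$. Then $S\cap E(B)$ is independent in $B$, and $|S|\le r(B)$. Since an element of $X_1\cup X_2$ can be represented by any element of $B'$, the set $S$ is independent in $M$. Now represent $r_2$ elements of $C\cap T$ by a basis of $N_2'$, and $r_1$ elements of $D\cap T$ by a basis of $N_1'$. The remaining elements of $T\cap E(B)$ span $B$, as they omit fewer than $j+2m$ of its elements. Hence $T$ spans $M$, and $\lambda_M(S)=|S|$.
\end{proof}

We can now extract an intertwine from $M$.

\begin{prop}\label{host}
Let $B$ be a host for $(N_1,N_2)$ such that $N_1\notin\cP(N_2\oplus B)$ and $N_2\notin\cP(N_1\oplus B)$. Then there is an intertwine $M'$ of $N_1$ and $N_2$ such that
\begin{itemize}
\item[(i)] $M'$ is $3m$-close to $B$;
\item[(ii)] $M'\in\cP(N_1\oplus N_2\oplus B)$; and
\item[(iii)] if $B$ is $(k+5m+1)$-connected and $r(B)\ge k+5m$, then $M'$ is $k$-connected.
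\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{both}, some minor $M'=M/K\del L$, with $(K,L)$ reduced, is an intertwine of $N_1$ and $N_2$. Evidently (ii) holds. As $M'$ has an $N_1$-minor, it is not in $\cP(N_2\oplus B)$. Likewise, it is not in $\cP(N_1\oplus B)$. By Lemma~\ref{forget} and symmetry,
\[
|K\cap D|<r_1,\qquad|L\cap C|<|X_1|,\qquad|K\cap C|<r_2,\qquad|L\cap D|<|X_2|.
\]
Thus $K\cup L$ contains at most $2m$ elements of $B$. Hence $|K\cup L|\le3m$ and $|E(M')\triangle E(B)|\le3m$. For $S\subseteq E(M')\cap E(B)$, we have
\[
r_B(S)\le r_M(S)\le r_B(S)+r_1+r_2\qquad\text{and}\qquad r_M(S)-|K|\le r_{M'}(S)\le r_M(S).
\]
This proves (i).

Under the hypothesis of (iii), the matroid $M$ is $(k+3m)$-connected by Lemma~\ref{conn}, and it has at least $2k+10m$ elements. Each of the at most $3m$ removals that lead to $M'$ therefore lowers the connectivity by at most one.
\end{proof}

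\section{Rigid minors}\label{secrigid}

To apply Proposition~\ref{host}, we need a way to show that a matroid is not in $\cP(M)$. The result of this section provides one. The case $N=M(K_4)$ is due to Sims \cite{Sims}, and the argument is close in spirit to Lucas's work on weak-map images of binary matroids \cite{Lucas}.

Throughout the section, $N$ is a $3$-connected rigid matroid with at least four elements. A \emph{half} of $N$ is either the set of bases containing some element $x$, or the set of bases avoiding $x$. If $x$ and $y$ are distinct elements, then each of the four subsets of $\{x,y\}$ is the intersection of $\{x,y\}$ with a basis. Consequently, no half contains another, and two halves that together contain every basis are complementary.

\begin{lemma}\label{half}
If $\omega$ is a non-constant valuation of $N$ with values in $\{0,1\}$, then $\omega^{-1}(1)$ is a half of $N$.
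\end{lemma}

\begin{proof}
Write $\omega(S)=\alpha+\sum_{x\in S}w_x$, and let $F$ be the set of elements on which $w$ is largest. Then $F$ is a non-empty proper subset of $E(N)$. By the greedy algorithm, $|S\cap F|=r(F)$ when $\omega(S)=1$, and $|S\cap F|=r(N)-r(E(N)-F)$ when $\omega(S)=0$. Some two bases with different values of $\omega$ differ by a single exchange, so $\lambda_N(F)\le1$. As $N$ is $3$-connected, $\lambda_N(F)=1$ and one of $F$ and $E(N)-F$ is a singleton. The lemma follows.
\end{proof}

\begin{prop}\label{rigid}
If $N\in\cP(M)$, then $M$ has an $N$-minor.
\end{prop}

\begin{proof}
Adding a loop, a coloop, or a parallel element does not create an $N$-minor. By \eqref{iterate}, it suffices to show that if $Q=P+_{\{f,g\}}e$ has an $N$-minor, then so does $P$. Let $N=Q/K\del L$, where $(K,L)$ is reduced. We may assume that $e\notin L$. After replacing $f$ and $g$ by new parallel copies, we may also assume that they are distinct elements of $L$. Let $P_0=P/(K-e)\del(L-\{f,g\})$.

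Let $\omega$ be the valuation in Lemma~\ref{val}. Then $S\mapsto\omega(S\cup K)$ is a valuation of $N$. Let $\cB_f$ be the set of bases of $N$ on which it takes the value $1$, and define $\cB_g$ symmetrically. By Lemma~\ref{half}, each of $\cB_f$ and $\cB_g$ is empty, is a half, or contains every basis.

First suppose that $e\in E(N)$. Then $N\del e=P_0\del\{f,g\}$. Moreover, $\cB_f$ consists of the subsets $S$ of $E(N)$ containing $e$ for which $(S-e)\cup f$ is a basis of $P_0$, and similarly for $\cB_g$. The union $\cB_f\cup\cB_g$ is the half consisting of the bases containing $e$. As no half contains another, one of the two sets, say $\cB_f$, equals this half. Then $N\cong P_0\del g$.

Now suppose that $e\in K$. Then $\cB_f$ consists of the subsets $S$ of $E(N)$ for which $S\cup f$ is a basis of $P_0$, and similarly for $\cB_g$. Every basis of $N$ is in $\cB_f\cup\cB_g$. If $\cB_f$ contains every basis, then $N=P_0/f\del g$, and likewise for $\cB_g$. So we may assume that $\cB_f$ and $\cB_g$ are complementary halves. By symmetry, there is an element $x$ such that $\cB_f$ consists of the bases avoiding $x$, and $\cB_g$ consists of the bases containing $x$.

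Now $x$ is a loop of $P_0/f\del g$ but not of $P_0$, so $x$ and $f$ are parallel in $P_0$. Consider $P_0/f\del x$. Its bases avoiding $g$ are the members of $\cB_f$. For $I\subseteq E(N)-x$, the set $I\cup g$ is one of its bases if and only if $I\cup\{x,g\}$ is a basis of $P_0$, that is, if and only if $I\cup x\in\cB_g$. Hence $P_0/f\del x\cong N$.
\end{proof}

\section{Proofs of Theorems~\ref{one}, \ref{mainA} and~\ref{mainB}}\label{secproofs}

It remains to choose the hosts. We keep the notation $r_1$, $r_2$, and $m$ of Section~\ref{sechosts}, and we let $U$ be the uniform matroid given by Lemma~\ref{close} for $t=3m$.

\begin{proof}[Proof of Theorem~\ref{mainA}]
Form a graph $G$ from $K_n$ by subdividing each edge once, adding two loops at each original vertex, and then adding $r_1+r_2$ further loops anywhere. Let $C$ consist of one edge at each subdividing vertex, one of the two loops at each original vertex, and $r_2$ of the further loops. Let $D=E(G)-C$. In each of $C$ and $D$, the vertices of $G$ can be assigned distinct incident edges, leaving $r_2$ and $r_1$ edges over, respectively. So $B=B(G)$ is a host for $(N_1,N_2)$.

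As $B$ is transversal, \eqref{transversal} shows that Proposition~\ref{host} applies, and that the resulting intertwine belongs to $\cP(N_1\oplus N_2)$. This gives (iii), and Lemma~\ref{close}(ii) gives (ii). Since $B$ has a $B(K_n)$-minor, the intertwine has branch-width at least $\bw(B(K_n))-12m$. By Lemma~\ref{bicirc}(ii), this is at least $k$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Both matroids are rigid by Theorem~\ref{dw}. So, by Proposition~\ref{rigid}, they satisfy the hypothesis of Theorem~\ref{mainA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $N_1=\PG(2,3)$ and $N_2=\PG(2,4)$. These matroids are $3$-connected, rigid, and non-binary, and neither is a minor of the other. By Proposition~\ref{rigid}, every binary host satisfies the hypothesis of Proposition~\ref{host}. In view of Lemma~\ref{close}(ii), it suffices to find binary hosts of arbitrarily large rank and connectivity.

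Let $s$ be large, let $n=2s+6$, and let $B$ be the matroid of a uniformly random $s\times n$ binary matrix. Partition the columns into fixed sets $C$ and $D$ of size $s+3$. Each has rank less than $s$ with probability at most $1/8$. So, with probability at least $3/4$, the matroid $B$ is a host of rank $s$.

There are at most $2^{s/2}$ non-zero vectors of length $n$ and weight at most $s/50$. Each lies in the kernel with probability $2^{-s}$, and in the row space with probability at most $2^{s-n}\le 2^{-s}$. So, with probability tending to one, every set of at most $s/50$ elements is independent and coindependent.

Let $j=\lceil s/100\rceil$. If a set of at least $s$ columns has rank at most $s-j$, then some $j$ columns lie in the span of $s-j$ others. This has probability at most $4^n2^{-j^2}$, which tends to zero.

Choose a host $B$ of rank $s$ for which neither exceptional event occurs, and let $(S,T)$ be a partition of $E(B)$ with $|S|\le|T|$. If $|S|\le s/50$, then $\lambda_B(S)=|S|$. Otherwise $r(S)\ge\lfloor s/50\rfloor$ and $r(T)>s-j$, so $\lambda_B(S)\ge\lfloor s/50\rfloor-j$. The connectivity of $B$ therefore tends to infinity with $s$.
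\end{proof}

\section{Double relaxations}\label{secrelax}

In this section we prove Theorem~\ref{mainC}. The intertwines are obtained from binary matroids by relaxing two complementary circuit-hyperplanes. Oxley and Taylor \cite{OT} showed that matroids of this kind are excluded minors for the class consisting of the binary matroids and their relaxations. Our task is to make the two relaxations responsible for different minors.

All matrices in this section are over $\mathrm{GF}(2)$, and $\one$ denotes an all-ones vector. Let $Z$ be a matrix whose rows and columns are labelled by disjoint non-empty sets $R$ and $S$. Let $T(Z)$ be the binary matroid on $R\cup S$ with cycle space
\[
\{(Zy+\varepsilon\one,\;y):\ y\in\mathrm{GF}(2)^S\text{ has even weight},\ \varepsilon\in\mathrm{GF}(2)\}.
\]
This space has dimension $|S|$, so $T(Z)$ has rank $|R|$. The only non-empty cycle contained in $R$ is $R$, and every cycle meets $S$ in an even number of elements. Thus $R$ is a circuit-hyperplane. Let $W(Z)$ be the matroid obtained by relaxing it, that is, by declaring $R$ to be a basis.

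Let $Z'$ be obtained from $Z$ by removing a proper subset $K$ of the rows and a proper subset $L$ of the columns. Then $(K,L)$ is reduced in $T(Z)$, and $T(Z)/K\del L=T(Z')$. By Lemma~\ref{interval}, it follows that $W(Z)/K\del L=W(Z')$. Every non-binary minor of $W(Z)$ arises in this way, since its interval must contain $R$.

If $Z$ is a $2\times2$ matrix with exactly one non-zero entry, then $T(Z)$ has rank two and $R$ is its only dependent pair. So $W(Z)\cong U_{2,4}$ in this case.

The \emph{graph} of $Z$ is the bipartite graph on $R\cup S$ whose edges correspond to the non-zero entries. Let $Q_n$ be an $n\times n$ matrix whose graph is a cycle of length $2n$.

\begin{lemma}\label{hole}
Let $n\ge32$, and let $Z$ have at most $13$ non-zero entries in each row and column. Then $W(Z)$ has a $W(Q_n)$-minor if and only if the graph of $Z$ has an induced cycle of length $2n$.
\end{lemma}

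\begin{proof}
An induced cycle gives the required minor. For the converse, choose two $2\times2$ submatrices of $Q_n$ that share no row or column and have exactly one non-zero entry each. They give two $U_{2,4}$-minors of $W(Q_n)$ with disjoint ground sets. In particular, $W(Q_n)$ is non-binary. After passing to a submatrix of $Z$ and relabelling, we may therefore assume that $W(Z)=W(Q_n)$.

Let $R$ and $H$ be the sets of rows of $Z$ and $Q_n$. As $T(Z)$ is binary, the interval of each of the two $U_{2,4}$-minors contains $R$, by Lemma~\ref{interval}. It also contains $H$. Hence $R\triangle H$ is contained in both ground sets, so $R=H$.

Thus $T(Z)=T(Q_n)$, and so any two columns of $Z+Q_n$ are equal or complementary. Each row and column of $Z+Q_n$ has weight at most $15$, which is less than $n/2$. Hence all the columns are equal. Each row is then constant, and so is zero. We conclude that $Z=Q_n$.
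\end{proof}

\begin{lemma}\label{double}
Let $A$ be an invertible matrix of even order at least four in which every row and column has odd weight. There is a matroid $M$ such that
\begin{itemize}
\item[(i)] $W(Z)$ is a minor of $M$ for every non-empty proper submatrix $Z$ of $A$ or $A^{-1}$;
\item[(ii)] every non-binary proper minor of $M$ has this form; and
\item[(iii)] $M$ has no minor isomorphic to $U_{2,5}$ or $U_{3,5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H_1$ and $H_2$ label the rows and columns of $A$, so that they label the columns and rows of $A^{-1}$. Both matrices fix $\one$ and preserve the parity of the weight of a vector. The cycle space of $T(A)$ consists of the pairs $(x,y)$ of even-weight vectors with $x+Ay\in\{0,\one\}$. This condition is equivalent to $y+A^{-1}x\in\{0,\one\}$. Hence $T(A)=T(A^{-1})$, and both $H_1$ and $H_2$ are circuit-hyperplanes of this matroid. Relaxing $H_1$ leaves $H_2$ a circuit-hyperplane. Let $M$ be obtained by relaxing both.

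If $K\cup L\neq\emptyset$, then the interval of $(K,L)$ contains at most one of the complementary sets $H_1$ and $H_2$. If it omits $H_2$, then $M$ and $W(A)$ have the same bases in it. If it omits $H_1$, then $M$ and $W(A^{-1})$ do. So (i) and (ii) follow from Lemma~\ref{interval}.

Suppose that $M$ has a $U_{2,5}$-minor. By (ii), this minor is $W(Z)$ for some $Z$. Then $T(Z)$ has rank two, five elements, and just one dependent pair. So it has a $U_{2,4}$-restriction, a contradiction. The dual argument excludes $U_{3,5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Let $N_1=W(Q_{96})$ and $N_2=W(Q_{32})$. Every graph is a minor of a loopless $4$-regular graph, so we may assume that $G$ is loopless and $4$-regular. Let $\Gamma_0$ be obtained from $G$ by replacing each edge by a path of length $200$. Let $\Gamma$ be the disjoint union of $\Gamma_0$ and a cycle of length $64$. Then $\Gamma$ is simple and bipartite. We call the vertices in its two colour classes \emph{sources} and \emph{sinks}, choosing the classes so that every vertex of $G$ is a source.

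Let $J$ consist of the edges of $\Gamma$ together with two copies $v^1$ and $v^2$ of each vertex $v$. Let $F$ be the $J\times J$ matrix whose non-zero entries are in the positions $(s^i,e)$ and $(e,t^i)$, where $i\in\{1,2\}$ and $e$ is an edge with source $s$ and sink $t$. Then $F^3=0$. Let $A=I+F$, so that $A^{-1}=I+F+F^2$. The non-zero entries of $F^2$ are in the positions $(s^i,t^j)$, where the source $s$ is adjacent to the sink $t$. We regard the rows and columns as labelled by disjoint copies of $J$.

Every vertex of $\Gamma$ has degree two or four. Thus every row and column of $A$ has odd weight, and every row and column of $A$ and $A^{-1}$ has weight at most $13$. Summing the degrees of the sources shows that $|E(\Gamma)|$ is even, so $|J|$ is even. Let $M$ be the matroid given by Lemma~\ref{double}.

\begin{claim}\label{lengths}
The graph of $A$ has an induced cycle of length $192$, but none of length $64$. The graph of $A^{-1}$ has an induced cycle of length $64$, but none of length $192$.
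\end{claim}

\begin{subproof}
In both graphs, the columns indexed by copies of sources and the rows indexed by copies of sinks have degree one. Delete them. Now the rows $s^1$ and $s^2$ have the same neighbours, as do the columns $t^1$ and $t^2$. An induced cycle of length more than four contains no two vertices with the same neighbours. So we may delete all rows $s^2$ and columns $t^2$ without changing the set of lengths of such cycles.

What remains of the graph of $A$ is $\Gamma$ with each edge replaced by a path of length three. What remains of the graph of $A^{-1}$ is $\Gamma$ with a path of length three added alongside each edge. In the latter graph, an induced cycle of length more than four uses none of the added paths. Since $\Gamma$ has one cycle of length $64$ and its other cycles have length at least $400$, the claim follows.
\end{subproof}

By \ref{lengths} and Lemma~\ref{double}(i), the matroid $M$ has an $N_1$-minor and an $N_2$-minor. Suppose that a proper minor of $M$ has both. It is non-binary, so it equals $W(Z)$ for a submatrix $Z$ of $A$ or of $A^{-1}$. By Lemma~\ref{hole}, the graph of $Z$ has induced cycles of lengths $192$ and $64$, contradicting \ref{lengths}. Hence $M$ is an intertwine. By Lemma~\ref{double}(iii), it remains only to find an $M(G)$-minor.

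Let $A_0$ be the submatrix of $A$ with rows $s^1$ and $e$, and with columns $e$ and $t^1$, where $s$, $e$, and $t$ range over the sources, edges, and sinks of $\Gamma_0$. As each sink has degree two, $A_0$ is the vertex-edge incidence matrix of a subdivision of $G$. Choose a row $\rho$ and a column $\gamma$ coming from the $64$-cycle such that $A_{\rho\gamma}=0$. Adjoining them to $A_0$ gives a submatrix $Z$ in which $\rho$ and $\gamma$ are zero. Then $W(Z)\del\rho/\gamma=T(Z)\del\rho/\gamma$, and this matroid has cycle space $\{(A_0y,y)\}$, where $y$ is arbitrary. So it is represented by $[I\,|\,A_0]$, and it has an $M(G)$-minor.
\end{proof}

\section{Proof of Theorem~\ref{mainD}}\label{secexcl}

Here we use lifts of graphic matroids in which only a few Hamiltonian cycles are dependent. Related constructions with biased graphs appear in the work of DeVos, Funk, and Pivotto \cite{DFP} and of Chen and Geelen \cite{CG}.

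\begin{proof}[Proof of Theorem~\ref{mainD}]
Let $n\ge2$. We construct a graph $G$ on the vertex set $\{1,\dots,n\}^2\cup\{s,t,u\}$ as the union of four edge-disjoint paths, using parallel edges where necessary. The paths $P_1$ and $P_2$ run from $s$ to $t$ through all of $\{1,\dots,n\}^2$, the first row by row and the second column by column. The paths $R_1$ and $R_2$ each have vertex sequence $t,u,s$. Then $G$ contains the $n\times n$ grid. The sets
\[
Z_1=P_1\cup R_1,\qquad Z_2=P_2\cup R_1,\qquad Z_3=P_1\cup R_2,\qquad Z_4=P_2\cup R_2
\]
are Hamiltonian cycles, and each edge is in exactly two of them. Orient the edges along the four paths, and let $z_i$ be the incidence vector of $Z_i$. Over any field, $z_1+z_4=z_2+z_3$, and any three of these vectors are linearly independent.

Let $D$ be the signed incidence matrix of $G$ with one row deleted. For $w\in\bF^{E(G)}$, consider the matroid on $E(G)\cup e_0$ represented by
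\begin{equation}\label{lift}
\begin{bmatrix}D&0\\ w&1\end{bmatrix}.
\end{equation}
Its bases containing $e_0$ are the spanning trees together with $e_0$. Its other bases are the connected spanning subgraphs with exactly one cycle, where the signed incidence vector $z$ of that cycle satisfies $w\cdot z\ne0$.

\begin{claim}\label{generic}
Let $I\subseteq\{1,2,3,4\}$ with $|I|\ne3$. There is a vector $w$ for which the cycles with $w\cdot z=0$ are exactly the cycles $Z_i$ with $i\in I$.
\end{claim}

\begin{subproof}
The support of a linear combination of $z_1,\dots,z_4$ is a union of some of the four paths. Such a union is a cycle only if it is one of the $Z_i$. Hence the span of $\{z_i:i\in I\}$ contains the vector of no cycle other than the $Z_i$ with $i\in I$. Each other cycle thus defines a proper subspace of the annihilator of this span. As $\bF$ is infinite, these finitely many subspaces do not cover the annihilator.
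\end{subproof}

Let $M_I$ be the $\bF$-representable matroid given by \ref{generic}. No two of the cycles $Z_i$ differ by a single exchange, so $Z_4$ is a circuit-hyperplane of $M_{\{1,2,3,4\}}$. Let $M$ be obtained by relaxing it. The bases of $M$ are those of $M_\emptyset$ other than $Z_1$, $Z_2$, and $Z_3$. In particular, $M/e_0=M(G)$.

Suppose that $M$ is $\bF$-representable. Every $\bF$-representation of $M(G)$ can be transformed into $D$ by row operations and column scalings \cite[Section~6.6]{Oxley}. So $M$ has a representation of the form \eqref{lift}. Then $w\cdot z_i=0$ for $i\in\{1,2,3\}$, and hence $w\cdot z_4=0$. This contradicts the fact that $Z_4$ is a basis.

For each $i$, the bases of $M$ differ only in $Z_i$ from those of an $\bF$-representable matroid $M^{(i)}$. Indeed, we can take $M^{(4)}=M_{\{1,2,3,4\}}$, and $M^{(i)}=M_{\{1,2,3\}-i}$ for $i\le3$. Given an edge $y$, choose $i$ and $j$ with $y\in Z_i-Z_j$. By Lemma~\ref{interval}, we have $M\del y=M^{(i)}\del y$ and $M/y=M^{(j)}/y$. As $M/e_0$ is graphic, every proper minor of $M$, except possibly $M\del e_0$, is $\bF$-representable. So one of $M$ and $M\del e_0$ is an excluded minor. Its branch-width is at least $\bw(M(G))-1$, which tends to infinity with $n$ because $G$ contains the $n\times n$ grid.

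Finally, suppose that $M/K\del L\cong U_{3,7}$, where $(K,L)$ is reduced. Since $M/e_0$ is graphic, $e_0\in L$. Let $M_0=M/K\del(L-e_0)$. Then $M_0$ has rank three and $M_0/e_0$ is graphic, so $e_0$ is not a loop of $M_0$. Thus $M_0$ is covered by at most three lines through $e_0$. Each contains at most two of the seven other elements, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bonin}
J.~E. Bonin, A construction of infinite sets of intertwines for pairs of matroids, \emph{SIAM J. Discrete Math.} 24 (2010), 1742--1752.

\bibitem{Bry}
T.~Brylawski, Constructions, in \emph{Theory of Matroids} (N.~White, ed.), Cambridge University Press, 1986, 127--223.

\bibitem{CG}
R.~Chen and J.~Geelen, Infinitely many excluded minors for frame matroids and for lifted-graphic matroids, \emph{J. Combin. Theory Ser. B} 133 (2018), 46--53.

\bibitem{CW}
R.~Chen and G.~Whittle, Intertwining connectivity in matroids, \emph{SIAM J. Discrete Math.} 28 (2014), 1402--1404.

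\bibitem{DFP}
M.~DeVos, D.~Funk, and I.~Pivotto, When does a biased graph come from a group labelling?, \emph{Adv. in Appl. Math.} 61 (2014), 1--18.

\bibitem{DW}
A.~W.~M. Dress and W.~Wenzel, Valuated matroids, \emph{Adv. Math.} 93 (1992), 214--250.

\bibitem{Geelen}
J.~Geelen, Some open problems on excluding a uniform matroid, \emph{Adv. in Appl. Math.} 41 (2008), 628--637.

\bibitem{GGW}
J.~Geelen, B.~Gerards, and G.~Whittle, Solving Rota's Conjecture, \emph{Notices Amer. Math. Soc.} 61 (2014), 736--743.

\bibitem{GW}
J.~Geelen and G.~Whittle, Branch-width and Rota's Conjecture, \emph{J. Combin. Theory Ser. B} 86 (2002), 315--330.

\bibitem{HvZ}
T.~Huynh and S.~H.~M. van Zwam, Intertwining connectivities in representable matroids, \emph{SIAM J. Discrete Math.} 28 (2014), 188--196.

\bibitem{Lucas}
D.~Lucas, Weak maps of combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 206 (1975), 247--279.

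\bibitem{MNW}
D.~Mayhew, M.~Newman, and G.~Whittle, On excluded minors for real-representability, \emph{J. Combin. Theory Ser. B} 99 (2009), 685--689.

\bibitem{MWvZ}
D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam, Stability, fragility, and Rota's Conjecture, \emph{J. Combin. Theory Ser. B} 102 (2012), 760--783.

\bibitem{Murota}
K.~Murota, \emph{Matrices and Matroids for Systems Analysis}, Springer, 2000.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{OT}
J.~Oxley and J.~Taylor, On two classes of nearly binary matroids, \emph{European J. Combin.} 36 (2014), 251--260.

\bibitem{RS}
N.~Robertson and P.~D. Seymour, Graph minors. XX. Wagner's conjecture, \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

\bibitem{Sims}
J.~A. Sims, A complete class of matroids, \emph{Quart. J. Math. Oxford Ser. (2)} 28 (1977), 449--451.

\bibitem{Zas}
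T.~Zaslavsky, Biased graphs. II. The three matroids, \emph{J. Combin. Theory Ser. B} 51 (1991), 46--72.

\end{thebibliography}
\end{document}
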